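\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\rn}[1]{\left\lVert #1\right\rVert_{\mathrm r}}
\allowdisplaybreaks

\title[The averaging process on every graph and in every moment]{Concentration and local smoothness\\ of the averaging process\\ on every graph and in every moment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60K35; secondary 60J27, 60K05, 60G44.}
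\keywords{Averaging process; Dirichlet form; heat kernel estimates; concentration; cutoff}

\begin{document}

\begin{abstract}
We compare the averaging process with its mean, the heat flow of the random walk. On every finite connected graph, the worst-case mean Dirichlet form of the process at time $t$ is at most an absolute constant times that of the heat flow at time $t/2$, and the factor $1/2$ is optimal. We also bound all moments of the distance between the process and the heat flow in terms of the gradient of the heat kernel. Sau had proved comparisons of this kind for second moments on the discrete torus $\T^d_N$. On the torus, we obtain pointwise Gaussian bounds for all moments of the gradients, and two-sided estimates in every $L^p$ with $1\le p<\infty$. We further show that the ratio of the two Dirichlet forms is $(2+o(1))\,\ee^{\kappa t}$ as $t,N\to\infty$ in any way, where $\kappa$ has order $N^{-d-4}$. As an application, we prove cutoff for the binomial splitting process with up to $\exp(\exp(o(N)))$ particles.
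\end{abstract}

\maketitle

\section{Introduction}

In the \emph{averaging process}, every vertex of a graph carries a mass and every edge carries a Poisson clock. When a clock rings, the two endpoints of its edge share their masses equally. Aldous and Lanoue \cite{AL12} related this model to the mixing of Markov chains, and its convergence to the flat profile is now understood on several families of graphs \cite{CDSZ22,QS23,CQS23,MSW24,CQS26,YZ26}.

The mean of the process solves the heat equation on the graph. This article is about two finer questions. The first, \emph{local smoothness}, asks whether the gradient of the random profile is as small as the gradient of its mean. The second, \emph{concentration}, asks how far the profile is from its mean. Sau \cite{Sau24} answered both for second moments on the discrete torus. We treat arbitrary graphs and all moments, and we find the exact form of his estimates on the torus.

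\subsection{Setting and model definition}
Let $G=(V,E)$ be a finite connected graph with at least one edge and with maximal degree $D$. Orient the edges arbitrarily. For $e=xy$ and $v\in\R^V$, set
\[
b_e:=\one_y-\one_x,\qquad \nabla_e v:=\langle b_e,v\rangle,\qquad \nabla v:=(\nabla_e v)_{e\in E}.
\]
We write $|\cdot|_q$ for the $\ell^q$-norm with respect to the counting measure, and $|\cdot|:=|\cdot|_2$. Thus $|\nabla v|^2$ is, up to normalization, the Dirichlet form of $v$. For a random number or vector $X$, we write $\|X\|_p:=\E[|X|^p]^{1/p}$.

Let $(N_e)_{e\in E}$ be independent Poisson processes of rate one. A ring of $e$ applies to the current profile the orthogonal projection $I-\frac12 b_eb_e^\top$. Let $\Phi_{s,t}$ be the product of these projections over the rings in $(s,t]$, with later rings on the left, and let $\Phi_t:=\Phi_{0,t}$. Then
\[
\E[\Phi_t]=P_t:=\ee^{-tH},\qquad H:=\frac12\sum_{e\in E}b_eb_e^\top,
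\]
is the semigroup of the random walk that crosses each edge at rate $1/2$. The averaging process and the heat flow started from $x\in V$ are
\[
\eta^x_t:=\Phi_t\one_x,\qquad \pi^x_t:=P_t\one_x.
\]
On the torus $\T^d_N=(\Z/N\Z)^d$, we take $x=0$ and drop it from the notation.

\subsection{Earlier work}
The main results of \cite{Sau24}, Theorems 2.1 and 2.4 there, state that on $\T^d_N$, for $N$ large and $t\ge1$,
\begin{equation}\label{eq:sau}
1+c\le\frac{\E|\nabla\eta_t|^2}{|\nabla\pi_t|^2}\le C\,\ee^{Bt/N^{d+2}},\qquad
c\le \frac{\E|\eta_t-\pi_t|^2}{|\nabla\pi_t|^2}\le C\,\ee^{Bt/N^{d+2}},
\end{equation}
with constants depending on $d$. The proof rests on a scalar renewal equation, analyzed with ideas of Banerjee and Burdzy \cite{BB21}, and uses the symmetries of the torus. Eide \cite{Eid24} obtained second-moment concentration bounds on $\Z^d$. In \cite{Sau25}, Sau found the Gaussian fluctuations from smooth initial data. His proof is designed to avoid fourth and higher moments of the gradients, which he describes as out of reach of the available techniques. On $\Z$, Drillick, Parekh and Sau \cite{DPS26} use estimates on $k$-point motions to identify a KPZ limit in the tail of the profile.

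On general graphs, Aldous and Lanoue \cite{AL12} computed the time integral of the mean Dirichlet form. Berthier, Bach and Gaillard \cite{BBG20} proved polynomial bounds on its minimum over past times, assuming a bound on the spectral dimension. The averaging process is an instance of the randomized Kaczmarz algorithm, for which Derezi\'nski and Dong \cite{DD26} recently established the rate $O(1/t)$ at a fixed time. In our notation, this is the discrete-time form of $\E|\nabla\Phi_tv|^2\le C|v|^2/t$. Elboim, Peres and Peretz \cite{EPP25} bound $|\eta^x_t|$ with high probability on every graph. These bounds give a prescribed rate of decay. To our knowledge, a comparison with the gradient of the heat flow itself, as in \eqref{eq:sau}, was not known on general graphs.

\subsection{Summary of main results}
We extend \eqref{eq:sau} in three directions.

\subsubsection{Every graph} Both upper bounds hold for worst-case starting points on every graph, provided that the heat flow is evaluated at a fixed fraction of the time $t$. No assumption on volume growth, symmetry or heat kernel decay is needed. For the mean Dirichlet form, we obtain the optimal fraction $1/2$ and an absolute constant. The proof uses a matrix-valued renewal equation and a Lundberg-type tail bound.

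\subsubsection{Every moment} Both bounds extend to all moments. The key observation is that the noise is paid for by the energy that the process dissipates, and this energy is bounded deterministically. The low frequencies of the profile are therefore martingales with bounded quadratic variation. We combine this fact with the frequency splitting of Nash \cite{Nas58} and Schonbek \cite{Sch85}, and with a John--Nirenberg argument for a second martingale that runs backward in time. On the torus, we deduce pointwise bounds.

\subsubsection{Exact asymptotics} On the torus, we compute both ratios in \eqref{eq:sau}. In particular, the first one stays bounded up to times of order $N^{d+4}$, and no longer.

\section{Main results}

The letters $B,C,c$ denote positive constants that may change from line to line. The smoothness of the heat flow is measured by
\[
\delta(t):=\max_{x\in V}|\nabla\pi^x_t|,\qquad \gamma(t):=\max_{xy\in E}|\pi^x_t-\pi^y_t|,\qquad \Gamma(t):=\delta(t)\vee\gamma(t).
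\]
These are the largest Euclidean norms of a column and of a row of the matrix $\nabla P_t$, and their maximum. All three functions are non-increasing.

\subsection{Local smoothness and concentration on arbitrary graphs}

\begin{theorem}[Local smoothness]\label{th:smooth}
There is an absolute constant $C$ such that, for every graph $G$ and all $t\ge0$,
\[
\delta(t)^2\le\max_{x\in V}\E|\nabla\eta^x_t|^2\le C\,\delta(t/2)^2 .
\]
\end{theorem}

The factor $1/2$ cannot be increased. Indeed, on the complete graph with $n$ vertices,
\[
\E|\nabla\eta^x_t|^2=(n-1)\,\ee^{-nt/2}=\delta(t/2)^2 .
\]
The maxima over $x$ can be dropped on vertex-transitive graphs, but not in general. If $x$ is the middle vertex of a path with three vertices, then $|\nabla\pi^x_{t/2}|^2$ has order $\ee^{-3t/2}$. On the other hand, the first ring excites the slowest eigenvector, so that $\E|\nabla\eta^x_t|^2\ge c\,\ee^{-t}$.

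\begin{theorem}[Concentration]\label{th:conc}
There are absolute constants $c,C$ such that, for every graph $G$, all $p\ge2$ and all $t>0$,
\begin{equation}\label{eq:conc}
c\,(t\wedge D^{-1})^{1/2}\,\Gamma(t)\le\max_{x\in V}\|\eta^x_t-\pi^x_t\|_p\le Cp\,\Gamma\Big(\frac t{36p}\Big).
\end{equation}
Moreover, for all $v\in\R^V$,
\begin{equation}\label{eq:conc-v}
\|(\Phi_t-P_t)v\|_p\le Cp\,|\nabla P_{t/2}v|+C|v|\min\Big\{p\,\gamma\Big(\frac t{36p}\Big),\ p\,\gamma\Big(\frac t{36}\Big)+\ee^{-t/(18p)}\Big\},
\end{equation}
and in particular
\begin{equation}\label{eq:universal}
\|(\Phi_t-P_t)v\|_p\le Cp\,t^{-1/2}\,|v| .
\end{equation}
\end{theorem}

\begin{theorem}[Higher moments of the Dirichlet form]\label{th:smooth-p}
For every graph $G$, all $p\ge2$ and all $t\ge0$, with $C$ depending only on $p$ and $D$,
\[
\delta(t)\le\max_{x\in V}\|\nabla\eta^x_t\|_p\le C\,\delta\Big(\frac t{72p}\Big).
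\]
\end{theorem}

A time change of order $1/p$ is necessary, since $\|\nabla\eta^x_t\|_p=\ee^{-t/p}=\delta(t/p)$ when $G$ is a single edge. The dependence on $D$ is also necessary for $p>2$. On a star, started from a leaf, the mass first reaches the center just before time $1$ with probability of order $1/D$. This gives $\|\nabla\eta^x_1\|_p\ge cD^{1/2-1/p}$, whereas $\delta(s)\le s^{-1/2}$ on every graph.

\subsection{Gradient estimates and exact asymptotics on the torus}
Let now $G=\T^d_N$, with $N$ larger than a constant depending only on $d$. Let $\lambda:=1-\cos(2\pi/N)$ be the spectral gap of $H$, let $r(x)$ be the graph distance from $0$ to $x$, and let
\[
\ell_t:=\sqrt{1+t}\wedge N .
\]

\begin{theorem}[Pointwise estimates]\label{th:point}
Let $p\in[1,\infty)$. There are $B,C,c$, depending only on $d$ and $p$, such that, for all $t\ge0$, all $x\in\T^d_N$ and all edges $e\ni x$,
\begin{equation}\label{eq:point}
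\|\nabla_e\eta_t\|_p+\frac{\|\eta_t(x)-\pi_t(x)\|_p}{(1+t/N^{d+2})^{1/2}}\le\frac C{\ell_t^{\,d+1}}\exp\Big(-\frac{c\,r(x)^2}{1+t+r(x)}-\lambda t+\frac{Bt}{N^{d+4}}\Big).
\end{equation}
Moreover, with $C$ depending only on $d$,
\begin{equation}\label{eq:sup}
\E|\eta_t-\pi_t|_\infty\le C\,t^{-(d+1)/2}\log t,\qquad 2\le t\le N^2 .
\end{equation}
\end{theorem}

The gradient bound was proved in \cite[Proposition 2.2]{Sau24} for $p=2$, without the Gaussian factor and with $N^{d+2}$ in place of $N^{d+4}$. Since $\pi_t(0)$ has order $t^{-d/2}$, \eqref{eq:sup} is a quenched local limit theorem with relative error $t^{-1/2}\log t$. We do not determine the best logarithmic factor in \eqref{eq:sup}.

\begin{theorem}[Exact asymptotics]\label{th:exact}
There is a number $\kappa=4\lambda^2N^{-d}\,(1+O(N^{-2}))$, not depending on $t$, such that, for all $t\ge0$,
\begin{align}
\frac{\E|\nabla\eta_t|^2}{|\nabla\pi_t|^2}&=\big(2+O(\ell_t^{-2})\big)\,\ee^{\kappa t},\label{eq:exact1}\\
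\frac{\E|\eta_t-\pi_t|^2}{|\nabla\pi_t|^2}&=\big(1+O(\ell_t^{-1})\big)\Big(\frac1d+\frac{\ee^{\kappa t}-1}{2\lambda}\Big).\label{eq:exact2}
\end{align}
The implicit constants depend only on $d$.
\end{theorem}

Since $\kappa$ has order $N^{-d-4}$, the exponent of $N$ in the last term of \eqref{eq:point} is optimal. The timescale $N^{d+2}$ of \eqref{eq:sau} appears only in \eqref{eq:exact2}, where it marks the start of linear growth. The constant $2$ agrees with the law of large numbers for space-time averages of squared gradients proved in \cite{Sau25} for smooth initial data.

\begin{corollary}[Two-sided bounds in every $L^p$]\label{cor:Lp}
Let $p\in[1,\infty)$, $t\ge1$, and $\Xi_p(t):=\ell_t^{\,d/p-d-1}\ee^{-\lambda t}$. Each of the quantities
\[
|\nabla\pi_t|_p,\qquad \E\big[|\nabla\eta_t|_p^p\big]^{1/p},\qquad \frac{\E\big[|\eta_t-\pi_t|_p^p\big]^{1/p}}{(1+t/N^{d+2})^{1/2}}
\]
lies between $C^{-1}\ee^{-Bt/N^{d+4}}\,\Xi_p(t)$ and $C\,\ee^{Bt/N^{d+4}}\,\Xi_p(t)$, where $B,C$ depend only on $d$ and $p$.
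\end{corollary}

Thus, for $1\le t\le N^2$, the distance between the densities $N^d\eta_t$ and $N^d\pi_t$, measured in $L^p$ of the clocks and of a uniform vertex, tends to zero if and only if
\[
t\gg N^{\frac{2d(p-1)}{d(p-1)+p}} .
\]
For $p=2$, this is the threshold $N^{2d/(d+2)}$ of \cite{Sau24}. For $p=1$, the mean total variation distance between $\eta_t$ and $\pi_t$ has exact order $t^{-1/2}$, in every dimension.

\subsection{Structure of the paper}
Section \ref{sec:prelim} introduces the two martingales. Theorem \ref{th:smooth} is proved in Section \ref{sec:smooth}, and Theorems \ref{th:conc} and \ref{th:smooth-p} in Section \ref{sec:conc}. Sections \ref{sec:point} and \ref{sec:exact} deal with the torus. Section \ref{sec:bin} contains the application to the binomial splitting process.

\section{Preliminaries}\label{sec:prelim}

In Sections \ref{sec:prelim}--\ref{sec:conc}, the graph is arbitrary, $p\ge2$, and constants are absolute unless stated otherwise.

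\subsection{The two flows}
A ring of $e$ lowers $|v|^2$ by $\frac12(\nabla_ev)^2$. In particular, $\Phi_t$ is a contraction. It also preserves constant vectors and vectors of zero sum. Reversing time shows that $\Phi_t^\top$ has the law of $\Phi_t$. Flows over disjoint time intervals are independent, so a bound on $\Phi_{s,t}v$ for deterministic $v$ applies, by conditioning, to any $v$ determined by the rings before time $s$. We use this without further mention.

We have $|\nabla v|^2=2\langle v,Hv\rangle$. By the spectral theorem, $|P_tv|^2$ and $|\nabla P_tv|^2$ are combinations of non-increasing exponentials with non-negative coefficients, and
\begin{equation}\label{eq:heat}
\int_0^\infty|\nabla P_sv|^2\,\dd s\le|v|^2,\qquad |\nabla P_tv|^2\le\frac{|v|^2}{\ee\, t},\qquad \int_0^\infty|P_sb_e|^2\,\dd s\le1 .
\end{equation}
For the last bound, the integral equals $\langle b_e,(2H)^{-1}b_e\rangle$, and $b_eb_e^\top\le2H$. It implies $\gamma(t)\le t^{-1/2}$.

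\begin{lemma}\label{lem:max}
For all $v\in\R^V$ and $h>0$, we have $\sum_{e}\sup_{s\in[h,2h]}(\nabla_eP_sv)^2\le3|\nabla v|^2$.
\end{lemma}
\begin{proof}
A smooth function on $[h,2h]$ satisfies $\sup f^2\le\frac2h\int f^2+h\int f'^2$. Apply this to $f(s)=\nabla_eP_sv$, sum over $e$, and use $|\nabla P_sv|\le|\nabla v|$ and $|\nabla HP_sv|\le|\nabla v|/(\ee s)$.
\end{proof}

\subsection{Two martingales}
Let $\bar N_e(s):=N_e(s)-s$. Differentiating $s\mapsto P_{t-s}\Phi_sv$ and $s\mapsto\Phi_{s,t}P_sv$ gives, respectively,
\begin{align}
(\Phi_t-P_t)v&=-\frac12\sum_e\int_0^t(\nabla_e\Phi_{s-}v)\,P_{t-s}b_e\,\dd\bar N_e(s),\label{eq:forward}\\
(\Phi_t-P_t)v&=-\frac12\sum_e\int_0^t(\nabla_eP_sv)\,\Phi_{s,t}b_e\,\dd\bar N_e(s).\label{eq:backward}
\end{align}
The first formula is the mild form of the dynamics, also used in \cite{Sau25}. The second is a martingale integral when time is read backward from $t$. Hence, for every deterministic linear map $K$,
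\begin{equation}\label{eq:iso}
\begin{aligned}
\E|K\Phi_tv|^2-|KP_tv|^2&=\|K(\Phi_t-P_t)v\|_2^2\\
&=\frac14\sum_e\int_0^t(\nabla_eP_sv)^2\,\E|K\Phi_{t-s}b_e|^2\,\dd s .
\end{aligned}
\end{equation}
For $K=I$, this is a form of \cite[Proposition 2.5]{CQS23}.

We use Burkholder's inequality \cite{Bur88}: a martingale with values in a Hilbert space, started at zero and with increments $\Delta_j$, has $L^p$-norm at most $(p-1)\|(\sum_j|\Delta_j|^2)^{1/2}\|_p$. By refining partitions, the same holds for the integral in \eqref{eq:forward}, with the jumps in place of the increments.

\begin{lemma}[Low frequencies]\label{lem:low}
If $K$ is a function of $H$, then, for all $t\ge0$ and $v\in\R^V$,
\[
\|K(\Phi_t-P_t)v\|_p\le p\,|v|\max_e|Kb_e| .
\]
\end{lemma}
\begin{proof}
Apply $K$ to \eqref{eq:forward}, and note that $|KP_{t-s}b_e|\le|Kb_e|$. The sum of $(\nabla_e\Phi_{s-}v)^2$ over all rings $(s,e)$ up to time $t$ equals $2(|v|^2-|\Phi_tv|^2)$. So the sum of the squared jumps is at most $\frac12|v|^2\max_e|Kb_e|^2$, and Burkholder's inequality applies.
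\end{proof}

\begin{lemma}[Smooth data]\label{lem:bmo}
For all $t\ge0$ and $v\in\R^V$, we have $\|(\Phi_t-P_t)v\|_p\le Cp\,|\nabla v|$.
\end{lemma}
\begin{proof}
We start with $p=2$. Let $m_e(s):=\E|\Phi_sb_e|^2$ and $M:=\max_e\int_0^Sm_e$, for some $S>0$. Integrating \eqref{eq:iso} with $K=I$ and $v=b_e$, and using \eqref{eq:heat}, we get $M\le1+M/2$. Hence $\int_0^\infty m_e\le2$, and $m_e(s)\le2/s$ by monotonicity. Now split the integral in \eqref{eq:iso} at $t/2$, and use Lemma \ref{lem:max} on the second half:
\[
\|(\Phi_t-P_t)v\|_2^2\le\frac14\Big(\frac t2\cdot\frac4t+3\cdot2\Big)|\nabla v|^2=2|\nabla v|^2=:\beta^2 .
\]

For general $p$, we follow the proof of the John--Nirenberg inequality. Let $X_s$, $s\in[0,t]$, be the right-continuous version of $\Phi_{t-s,t}P_{t-s}v$. It is a martingale for the filtration $(\mathcal G_s)$ of the time-reversed clocks. It goes from $P_tv$ to $\Phi_tv$, with jumps of size at most $\beta$. Moreover, $X_t-X_s$ is the image of $(\Phi_{t-s}-P_{t-s})v$ under a $\mathcal G_s$-measurable contraction. By the strong Markov property and the case $p=2$,
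\[
\E\big[|X_t-X_\sigma|^2\,\big|\,\mathcal G_\sigma\big]\le\beta^2\qquad\text{for all stopping times }\sigma\le t .
\]
Let $\sigma_0:=0$ and $\sigma_{j+1}:=\inf\{s>\sigma_j:|X_s-X_{\sigma_j}|>2\beta\}$. Doob's inequality gives $\P(\sigma_{j+1}\le t\mid\mathcal G_{\sigma_j})\le1/4$. Between $\sigma_j$ and $\sigma_{j+1}$, the martingale moves by at most $3\beta$. Therefore $\P(|X_t-X_0|>3\beta j)\le4^{-j}$ for all integers $j\ge1$, which proves the claim.
\end{proof}

\section{Proof of Theorem \ref{th:smooth}}\label{sec:smooth}

The lower bound is Jensen's inequality. For the upper bound, fix $t>0$ and set $T:=t/2$.

\subsection{A matrix renewal equation}
Set $b_x:=\one_x$ for $x\in V$. Let $k(s)$ be the square matrix indexed by $V\sqcup E$ with entries
\[
k_{ie}(s):=\tfrac14(\nabla_eP_sb_i)^2\quad(e\in E),\qquad k_{ix}(s):=0\quad(x\in V).
\]
Its row sums are $k_i(s):=\frac14|\nabla P_sb_i|^2$. We write $\rn{\cdot}$ for the largest row sum of a non-negative matrix, which is a submultiplicative norm. Suprema of matrices are taken entrywise. Since $|b_i|^2\le2$, \eqref{eq:heat} and Lemma \ref{lem:max} give
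\begin{equation}\label{eq:k}
\int_0^\infty k_i\le\frac12,\qquad k_i(s)\le\frac1{2\ee s},\qquad \Big\lVert\sup_{[a+h,a+2h]}k\Big\rVert_{\mathrm r}\le3\max_ik_i(a).
\end{equation}
Iterating \eqref{eq:iso} with $K=\nabla$, we find that $\frac14\E|\nabla\Phi_tb_i|^2$ is the $i$-th row sum of $\sum_{n\ge1}k^{*n}(t)$. The remainder after $n$ steps is $O(2^{-n})$ by \eqref{eq:k}. Since $\max_ik_i(T)\le\delta(T)^2$, it suffices to prove
\begin{equation}\label{eq:goal}
\Big\lVert\sum_{n\ge1}k^{*n}(t)\Big\rVert_{\mathrm r}\le C\max_ik_i(T).
\end{equation}

By the second bound in \eqref{eq:k}, there is $\tau\in(0,T]$ with $\max_ik_i(T)=\frac1{2\tau}\ee^{-T/\tau}$. Both \eqref{eq:k} and \eqref{eq:goal} are invariant under replacing $k(s)$ by $\tau k(\tau s)$ and $T$ by $T/\tau$. We may thus assume
\[
T\ge1,\qquad \max_ik_i(T)=\tfrac12\ee^{-T}.
\]

\subsection{Bounds on the kernel}
We first claim that
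\begin{equation}\label{eq:tail}
\int_s^Tk_i\le\tfrac12\ee^{-s},\qquad 0\le s\le T .
\end{equation}
The function $\phi(s):=2\ee^sk_i(s)$ is convex, being a positive combination of exponentials, and $\phi(T)\le1$. If $\phi(s)\le1$, then $\phi\le1$ on $[s,T]$, and \eqref{eq:tail} follows. If $\phi(s)>1$, then $\phi>1$ on $[0,s]$, so that $\int_s^Tk_i\le\frac12-\int_0^sk_i\le\frac12\ee^{-s}$.

As $k_i$ is non-increasing, \eqref{eq:tail} gives $k_i(s)\le C\ee^{-(s\wedge T)}$ for $s\ge1/2$. The last bound in \eqref{eq:k}, used with $h=1/2$ on at most four intervals, then yields
\begin{equation}\label{eq:window}
\Big\lVert\sup_{[a-2,a]\cap[1,\infty)}k\Big\rVert_{\mathrm r}\le C\,\ee^{-(a\wedge T)},\qquad a\ge1 .
\end{equation}
Covering $[h,\infty)$ by intervals of the form $[2a,3a]$ and summing a geometric series, we also get from \eqref{eq:k}
\begin{equation}\label{eq:crude}
\Big\lVert\sup_{[h,\infty)}k\Big\rVert_{\mathrm r}\le C/h,\qquad h>0 .
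\end{equation}

Let $k^{(1)},k^{(2)},k^{(3)}$ be the restrictions of $k$ to $[0,1)$, $[1,T]$ and $(T,\infty)$. Consider the matrix-valued measures
\[
R_1:=\sum_{n\ge0}\big(k^{(1)}\big)^{*n},\qquad R_2:=\sum_{n\ge0}\big(k^{(1)}+k^{(2)}\big)^{*n},
\]
in which the term $n=0$ is the identity matrix times the Dirac mass at $0$. For all integers $j\ge0$,
\begin{equation}\label{eq:R}
\rn{R_1([j,\infty))}\le2^{1-j},\qquad \rn{R_2([j,\infty))}\le2\,\ee^{-j/2}.
\end{equation}
The first bound holds because only the terms with $n\ge j$ contribute. For the second, let $\Psi(a):=2\min\{1,\ee^{-a/2}\}$. We check by induction that every partial sum of $R_2$ gives $[a,\infty)$ a mass of norm at most $\Psi(a)$, for all $a\in\R$. This is clear for $a\le0$. For $a>0$, the function $s\mapsto\Psi(a-s)$ is non-negative and non-decreasing. Hence \eqref{eq:tail} gives the induction step:
\[
\int_0^Tk_i(s)\,\Psi(a-s)\,\dd s\le\frac12\int_0^\infty\ee^{-s}\,\Psi(a-s)\,\dd s=2\ee^{-a/2}-\ee^{-a}\le\Psi(a).
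\]

\subsection{Conclusion of the proof}
A convolution with two factors $k^{(3)}$ vanishes at $t=2T$. Sorting the other convolutions according to the factor $k^{(3)}$ or, if there is none, the first factor $k^{(2)}$, we get
\[
\sum_{n\ge1}k^{*n}(t)=\big(R_2*k^{(3)}*R_2\big)(t)+\big(R_1*k^{(2)}*R_2\big)(t)+\sum_{n>t}\big(k^{(1)}\big)^{*n}(t).
\]
In the first two terms, restrict the left measure to $[j,j+1)$ and the right one to $[l,l+1)$. The argument of the middle factor then lies in $[t-j-l-2,t-j-l]$. By \eqref{eq:window} and \eqref{eq:R}, the norms of these two terms are at most, respectively,
\[
C\sum_{j,l\ge0}\ee^{-j/2}\,\ee^{-T}\,\ee^{-l/2}\le C\ee^{-T}
\]
and
\[
C\sum_{j+l\le t}2^{-j}\,\ee^{-(t-j-l)}\,\ee^{-l/2}\le C\sum_{j\ge0}2^{-j}\,\ee^{-(t-j)/2}\le C\ee^{-T}.
\]
In the third term, one of the $n$ factors is evaluated at a time at least $t/n$. Bound that factor by \eqref{eq:crude} and integrate the others. This gives the bound $C\sum_{n>t}n^22^{-n}\le C\ee^{-T}$. In the last two estimates we used $\ee^{1/2}<2$. This proves \eqref{eq:goal} and the theorem.\qed

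\section{Proofs of Theorems \ref{th:conc} and \ref{th:smooth-p}}\label{sec:conc}

\subsection{Frequency splitting}
For $\rho>0$, let $\Pi_\rho:=\one_{[0,\rho]}(H)$ and $\rho_p:=\max\{\rho/p,\ \rho\wedge(1/p)\}$.

\begin{lemma}\label{lem:split}
For all $0\le T\le t$ and $v\in\R^V$,
\[
\|\Phi_tv\|_p\le\ee^{-\rho_p(t-T)/8}\,|v|+2\sup_{s\in[T,t]}\|\Pi_\rho\Phi_sv\|_p .
\]
\end{lemma}
\begin{proof}
Let $\mathcal L$ be the generator of the averaging process. For $u\neq0$, set $a_e:=(\nabla_eu)^2/(2|u|^2)\in[0,1]$. Then
\[
\mathcal L|u|^p=-|u|^p\sum_e\psi(a_e),\qquad \psi(a):=1-(1-a)^{p/2}\ge\max\big\{a,\tfrac14(1\wedge pa)\big\}.
\]
If $|u|\ge2|\Pi_\rho u|$, then $\sum_ea_e=\langle u,Hu\rangle/|u|^2\ge\frac34\rho$, and so $\sum_e\psi(a_e)\ge p\rho_p/8$. Since $\mathcal L|u|^p\le0$ always, every $u$ satisfies
\[
\mathcal L|u|^p\le-\frac{p\rho_p}8\big(|u|^p-2^p|\Pi_\rho u|^p\big).
\]
Take expectations along $u=\Phi_sv$, apply Gr\"onwall's inequality on $[T,t]$, and use $|\Phi_Tv|\le|v|$.
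\end{proof}

\begin{proposition}\label{pr:smoothing}
For all $T>0$, $t\ge18T$ and $v\in\R^V$,
\[
\|\Phi_tv\|_p\le4|P_Tv|+\big(20p\,\gamma(T)+2\,\ee^{-t/(9p)}\,\one_{t<18pT}\big)|v| .
\]
\end{proposition}
\begin{proof}
We may assume $\theta:=p\gamma(T)<1$. Define $\rho$ by $\ee^{-\rho T}=\theta^{1/2}$. Then
\[
p\,|\Pi_\rho b_e|\le p\,\ee^{\rho T}|P_Tb_e|\le\theta^{1/2},
\]
so Lemma \ref{lem:low} gives $\|\Pi_\rho\Phi_sv\|_p\le|P_Tv|+\theta^{1/2}|v|$ for all $s\ge T$. Apply Lemma \ref{lem:split} at time $t/2$. Its exponential factor is at most $\ee^{-\rho_pt/18}$. This is at most $\max\{\theta^{1/2},\ee^{-t/(18p)}\}$, and at most $\theta^{1/2}$ if $t\ge18pT$. Since $\Phi_{t/2}$ is also a contraction, we obtain, for all $v$,
\begin{equation}\label{eq:pass}
\|\Phi_{t/2}v\|_p\le2|P_Tv|+\eps|v|,\qquad \eps:=1\wedge\big(3\theta^{1/2}+\ee^{-t/(18p)}\one_{t<18pT}\big).
\end{equation}

Using \eqref{eq:pass} twice squares the error. Apply it first to $\Phi_{t/2,t}$, and then use Lemma \ref{lem:low} with $K=P_T$ and \eqref{eq:pass} again:
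\[
\|\Phi_tv\|_p\le2\|P_T\Phi_{t/2}v\|_p+\eps\|\Phi_{t/2}v\|_p\le4|P_Tv|+(2\theta+\eps^2)|v| .\qedhere
\]
\end{proof}

\subsection{Concentration}
\begin{proof}[Proof of Theorem \ref{th:conc}]
Let $z:=(\Phi_{t/2}-P_{t/2})v$, so that
\[
(\Phi_t-P_t)v=\Phi_{t/2,t}\,z+(\Phi_{t/2,t}-P_{t/2})P_{t/2}v .
\]
By Lemma \ref{lem:bmo}, the last term has $L^p$-norm at most $Cp|\nabla P_{t/2}v|$. We have $|z|\le2|v|$, and Lemma \ref{lem:low} gives $\|P_Tz\|_p\le p\gamma(T)|v|$ for every $T$. Hence Proposition \ref{pr:smoothing}, applied to $\Phi_{t/2,t}\,z$ with $T=t/(36p)$ or with $T=t/36$, proves \eqref{eq:conc-v}. The first option in \eqref{eq:conc-v} gives the upper bound in \eqref{eq:conc}. The second, together with \eqref{eq:heat} and $\gamma(s)\le s^{-1/2}$, gives \eqref{eq:universal}.

For the lower bound, it suffices to take $p=2$. By \eqref{eq:iso} and Jensen's inequality,
\[
\|\eta^x_t-\pi^x_t\|_2^2\ge\frac14\sum_e\int_0^t(\nabla_e\pi^x_s)^2\,|P_{t-s}b_e|^2\,\dd s .
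\]
Let $s_0:=\frac14(t\wedge D^{-1})$. For $s\le s_0$ and every vertex $y$, we have $\pi^y_s(y)\ge\ee^{-Ds/2}\ge7/8$. Hence $|P_sb_e|\ge|\nabla_e\pi^y_s|\ge3/4$ for all $e\ni y$. Keeping only $s\le s_0$ and an edge that attains $\gamma(t)$, with $x$ one of its endpoints, gives the bound $cs_0\gamma(t)^2$. Keeping only $s\ge t-s_0$, with $x$ attaining $\delta(t)$, gives the bound $cs_0\delta(t)^2$.
\end{proof}

\subsection{Higher moments of the Dirichlet form}
\begin{proof}[Proof of Theorem \ref{th:smooth-p}]
The lower bound is again Jensen's inequality. Constants now depend on $p$ and $D$. Since $|\nabla z|^2\le2D|z|^2$ for all $z$, Lemma \ref{lem:bmo}, \eqref{eq:universal} and \eqref{eq:heat} give
\begin{equation}\label{eq:two}
\|\nabla\Phi_tv\|_p\le C\min\big\{|\nabla v|,\ t^{-1/2}|v|\big\}.
\end{equation}
Let $T:=t/(36p)$, and write $v=v_1+v_2$ with $v_1:=\Pi_{1/T}v$. By the spectral theorem,
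\[
|\nabla v_1|\le\ee\,|\nabla P_Tv|,\qquad |P_Tv_2|\le T^{1/2}|\nabla P_Tv|,\qquad |v_2|\le T^{1/2}|\nabla v| .
\]
Use the first bound in \eqref{eq:two} for $v_1$. For $v_2$, use the second bound on $[t/2,t]$ and Proposition \ref{pr:smoothing} on $[0,t/2]$. This gives
\begin{equation}\label{eq:grad-pass}
\begin{aligned}
\|\nabla\Phi_tv\|_p&\le C|\nabla v_1|+Ct^{-1/2}\big(|P_Tv_2|+\gamma(T)|v_2|\big)\\
&\le C|\nabla P_Tv|+C\gamma(T)|\nabla v| .
\end{aligned}
\end{equation}
Once more, we apply the estimate twice. Since $\gamma\le\sqrt2$ and $|\nabla\one_x|\le\sqrt D$,
\[
\|\nabla\eta^x_{2t}\|_p\le C\|\nabla P_T\eta^x_t\|_p+C\gamma(T)\|\nabla\eta^x_t\|_p\le C\|\nabla P_T\eta^x_t\|_p+C\delta(T)+C\gamma(T)^2 .
\]
Lemma \ref{lem:low} with $K=(2H)^{1/2}P_T$ gives $\|\nabla P_T\eta^x_t\|_p\le(1+2p)\delta(T)$. Finally,
\[
\gamma(T)^2=\max_e\nabla_eP_{2T}b_e\le2\delta(T).
\]
So $\|\nabla\eta^x_{2t}\|_p\le C\delta(t/(36p))$, as claimed.
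\end{proof}

\section{Proof of Theorem \ref{th:point}}\label{sec:point}

From now on, $G=\T^d_N$. In this section, we may assume $p\ge2$, and constants depend on $d$ and $p$ unless stated otherwise.

The eigenvalues of $H$ are $\lambda_j=\sum_{i=1}^d(1-\cos(2\pi j_i/N))\asymp r(j)^2/N^2$, for $j\in\T^d_N$. The gap $\lambda$ has multiplicity $2d$, and all larger eigenvalues are at least $2\lambda$. Summing over $j$ gives the standard estimates
\begin{equation}\label{eq:torus-heat}
|\pi_t|^2\asymp\ell_t^{-d},\qquad d\,\gamma(t)^2=\delta(t)^2=\frac2{N^d}\sum_j\lambda_j\ee^{-2\lambda_jt}\asymp\ell_t^{-d-2}\,\ee^{-2\lambda t}.
\end{equation}
By Theorem \ref{th:conc}, it follows that, for $t\le3N^2$,
\begin{equation}\label{eq:diag}
\|\Phi_t\one_x\|_p\le C(1+t)^{-d/4},\qquad \|\Phi_tb_e\|_p+\|(\Phi_t-P_t)\one_x\|_p\le C(1+t)^{-(d+2)/4}.
\end{equation}

\subsection{Times up to $3N^2$}
We insert exponential weights, as in Davies' method \cite{Dav87}. That an unweighted decay estimate implies a weighted one is a principle due, for the heat equation, to Grigor'yan \cite{Gri97}. Let $r_x:=r(\,\cdot-x)$.

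\begin{lemma}\label{lem:weight}
Let $(v,\alpha)=(\one_x,d/2)$, or $(v,\alpha)=(b_e,d/2+1)$ with $e\ni x$. For all $\theta\in[0,1]$ and $t\le3N^2$,
\[
I(t,\theta):=\|\ee^{\theta r_x}\Phi_tv\|_p\le C(1+t)^{-\alpha/2}\,\ee^{C\theta^2t}.
\]
\end{lemma}
\begin{proof}
Let $w:=\ee^{\theta r_x}u$. When the edge $yz$ rings and $u$ is updated, the pair $(w(y),w(z))$ is multiplied by a rank-one matrix of norm $\cosh(\theta(r_x(y)-r_x(z)))\le\cosh\theta$. So $|w|^2$ increases by at most $2\theta^2(w(y)^2+w(z)^2)$. Summing over the edges gives $\mathcal L|w|^p\le C\theta^2|w|^p$, and hence
\begin{equation}\label{eq:davies}
I(t,\theta)\le\ee^{C\theta^2(t-s)}I(s,\theta),\qquad s\le t .
\end{equation}
This proves the claim for $t\le1$.

Let $J(\theta):=\theta^{-\alpha}I(\theta^{-2},\theta)$, for $(3N^2)^{-1/2}\le\theta\le1$. By \eqref{eq:davies}, $J$ is bounded on $[1/2,1]$. For $\theta\le1/2$, the Cauchy--Schwarz inequality, \eqref{eq:diag} and \eqref{eq:davies} give
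\[
I(\theta^{-2},\theta)^2\le I(\theta^{-2},0)\,I(\theta^{-2},2\theta)\le C\theta^\alpha\,I\big((2\theta)^{-2},2\theta\big).
\]
That is, $J(\theta)^2\le CJ(2\theta)$. By induction over dyadic scales, $J$ is bounded.

Let now $t\ge1$. If $\theta\le t^{-1/2}$, then $I(t,\theta)\le I(t,t^{-1/2})\le Ct^{-\alpha/2}$. Otherwise, \eqref{eq:davies} gives $I(t,\theta)\le C\theta^\alpha\ee^{C\theta^2t}$, and $\theta^\alpha=t^{-\alpha/2}(\theta^2t)^{\alpha/2}\le Ct^{-\alpha/2}\ee^{\theta^2t}$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:point} for $t\le3N^2$]
Write $\nabla_e\eta_t=\langle\Phi_{t/2,t}^\top b_e,\Phi_{t/2}\one_0\rangle$. The two vectors are independent, and $r(x)\le r_x+r_0$ pointwise. By the Cauchy--Schwarz inequality and Lemma \ref{lem:weight},
\begin{equation}\label{eq:grad-theta}
\|\nabla_e\eta_t\|_p\le C(1+t)^{-(d+1)/2}\,\ee^{-\theta r(x)+C\theta^2t},\qquad e\ni x,\quad \theta\in[0,1].
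\end{equation}
By Jensen's inequality, the same bound holds for $|\nabla_e\pi_t|$.

Next, \eqref{eq:forward} reads $\eta_t(x)-\pi_t(x)=-\frac12\sum_e\int_0^tY_{s,e}\,\dd\bar N_e(s)$, with $Y_{s,e}:=\nabla_e\eta_{s-}\,\nabla_e\pi^x_{t-s}$. Kunita's inequality \cite[Theorem 4.4.23]{App09} states that the $p$-th moment of such an integral is at most
\[
C\,\E\Big[\Big(\int_0^t\sum_eY_{s,e}^2\,\dd s\Big)^{p/2}\Big]+C\,\E\int_0^t\sum_e|Y_{s,e}|^p\,\dd s .
\]
By Minkowski's inequality, it follows that
\begin{equation}\label{eq:kunita}
\|\eta_t(x)-\pi_t(x)\|_p\le C\sum_{q\in\{2,p\}}\Big(\int_0^t\sum_e\|Y_{s,e}\|_p^q\,\dd s\Big)^{1/q}.
\end{equation}
Fix $\theta\le1/2$, and let
\[
h_s(y):=(1+s)^{-(d+1)/2}\exp\Big(-\frac{r(y)}{2\sqrt{1+s}}\Big).
\]
Apply \eqref{eq:grad-theta} to the two factors of $Y_{s,e}$, with $\theta$ increased by $\frac12(1+s)^{-1/2}$ and by $\frac12(1+t-s)^{-1/2}$, respectively. For $e\ni y$, we get
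\begin{align*}
\|Y_{s,e}\|_p&\le C\,\ee^{-\theta r(x)+C\theta^2t}\,h_s(y)\,h_{t-s}(x-y)\\
&\le C(1+t)^{-(d+1)/2}\,\ee^{-\theta r(x)+C\theta^2t}\,\big(h_s(y)+h_{t-s}(x-y)\big),
\end{align*}
because $s$ or $t-s$ is at least $t/2$. For $q\ge2$, we have $\sum_yh_s(y)^q\le C(1+s)^{-d/2-1}$, which is integrable. So, by \eqref{eq:kunita}, $\|\eta_t(x)-\pi_t(x)\|_p$ also obeys the bound \eqref{eq:grad-theta}, for $\theta\le1/2$. To conclude, choose $\theta=c\,r(x)/(1+t+r(x))$ with $c$ small.
\end{proof}

\subsection{Times beyond $3N^2$}
Let $E_t:=\exp(-\lambda t+Bt/N^{d+4})$, with $B$ large.

\begin{lemma}\label{lem:long}
If $v$ has zero sum and $t\ge N^2$, then
\[
\|\Phi_tv\|_p\le CE_t|v|,\qquad \|(\Phi_t-P_t)v\|_p\le\frac CN\Big(1+\frac t{N^{d+2}}\Big)^{1/2}E_t\,|v| .
\]
\end{lemma}
\begin{proof}
For $N$ bounded by a constant, it suffices to choose $B$ so that $E_t\ge1$. So let $N$ be large. Write $t=n\tau$ with $n$ an integer and $\tau\in[N^2,2N^2]$. Set $P:=P_\tau$, $u_i:=\Phi_{i\tau}v$ and $\Delta_i:=u_i-Pu_{i-1}$. By \eqref{eq:universal}, Lemma \ref{lem:low} and \eqref{eq:torus-heat},
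\[
\|\Delta_i\|_p\le CN^{-1}\|u_{i-1}\|_p,\qquad \|P\Delta_i\|_p\le CN^{-(d+2)/2}\|u_{i-1}\|_p .
\]
We have $u_m-P^mv=\sum_{i\le m}P^{m-i}\Delta_i$. This is a sum of martingale differences, each of which is a vector of zero sum. On such vectors, $P$ has norm $\ee^{-\lambda\tau}\ge c$. Let $a_m:=\max_{i\le m}\ee^{2\lambda\tau i}\|u_i\|_p^2$. The inequalities of Burkholder and Minkowski give
\begin{equation}\label{eq:blocks}
\begin{aligned}
\ee^{2\lambda\tau m}\|u_m-P^mv\|_p^2&\le C\ee^{2\lambda\tau m}\sum_{i\le m}\|P^{m-i}\Delta_i\|_p^2\\
&\le CN^{-2}a_m+CN^{-d-2}\sum_{i<m}a_i .
\end{aligned}
\end{equation}
The right-hand side is non-decreasing in $m$. For $N$ large, we deduce $a_m\le4|v|^2+CN^{-d-2}\sum_{i<m}a_i$, and therefore $a_n\le4|v|^2\exp(CnN^{-d-2})$. Since $n\le t/N^2$, this is the first claim. Inserting it into \eqref{eq:blocks} gives the second.
\end{proof}

\begin{proof}[Proof of \eqref{eq:point} for $t\ge3N^2$]
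Here $\ell_t=N$, and the Gaussian factor is bounded below. Cut $[0,t]$ into three intervals, the first and the last of length $N^2$. Denote the corresponding flows by $\Phi^{(i)}$, their means by $P^{(i)}$, and set $S^{(i)}:=\Phi^{(i)}-P^{(i)}$, for $i=1,2,3$.

The variable $\nabla_e\eta_t$ has the law of $\langle\Phi^{(3)\top}\one_0,\Phi^{(2)}\Phi^{(1)}b_e\rangle$. By \eqref{eq:diag} and Lemma \ref{lem:long}, its $L^p$-norm is at most $CN^{-d/2}\cdot E_t\cdot N^{-d/2-1}$, as required. Next,
\begin{align*}
\eta_t(x)-\pi_t(x)={}&\big\langle\Phi^{(3)\top}\one_x,\ \Phi^{(2)}S^{(1)}\one_0\big\rangle+\big\langle\Phi^{(3)\top}\one_x,\ S^{(2)}P^{(1)}\one_0\big\rangle\\
&+\big\langle P^{(2)}S^{(3)\top}\one_x,\ P^{(1)}\one_0\big\rangle .
\end{align*}
The vectors $S^{(1)}\one_0$ and $S^{(3)\top}\one_x$ have zero sum, and $S^{(2)}$ vanishes on constants. So \eqref{eq:diag} and Lemma \ref{lem:long} bound the first and third terms by $CN^{-d-1}E_t$, and the second by $CN^{-d-1}(1+t/N^{d+2})^{1/2}E_t$.
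\end{proof}

\subsection{The uniform bound}
\begin{proof}[Proof of \eqref{eq:sup}]
Constants now depend only on $d$. Take $p=2+\log t$. The second option in \eqref{eq:conc-v} gives
\[
\|(\Phi_{t/2}-P_{t/2})\one_x\|_p\le Cp\,t^{-(d+2)/4},\qquad\text{hence}\qquad \|\Phi_{t/2}\one_x\|_p\le Ct^{-d/4}.
\]
Since
\[
\eta_t(x)-\pi_t(x)=\big\langle\Phi_{t/2,t}^\top\one_x,(\Phi_{t/2}-P_{t/2})\one_0\big\rangle+\big\langle(\Phi_{t/2,t}-P_{t/2})^\top\one_x,P_{t/2}\one_0\big\rangle,
\]
we get $\|\eta_t(x)-\pi_t(x)\|_p\le Cp\,t^{-(d+1)/2}$. At most $(3t)^d$ vertices have $r(x)\le t$, and $(3t)^{d/p}\le C$. This bounds the expected maximum over these vertices. The other vertices contribute at most $2\sum_{r(x)>t}\pi_t(x)\le C\ee^{-ct}$.
\end{proof}

\section{Proofs of Theorem \ref{th:exact} and Corollary \ref{cor:Lp}}\label{sec:exact}

In the proof of Theorem \ref{th:exact}, constants depend only on $d$. Convolutions are taken on $[0,\infty)$, and $1$ denotes the constant function.

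\subsection{The renewal equation and its slowest mode}
Let
\[
g(t):=\frac1{2d}|\nabla\pi_t|^2=\frac12|P_tb_e|^2,\qquad u(t):=\frac1{2d}\,\E|\nabla\eta_t|^2=\frac12\,\E|\Phi_tb_e|^2 .
\]
The two expressions for $u$ agree because $\Phi_t^\top$ has the law of $\Phi_t$ and the torus is vertex- and edge-transitive. The same symmetries apply to $g$. By \eqref{eq:iso} with $K=I$, and with $v=b_e$ or $v=\one_0$,
\begin{equation}\label{eq:renewal}
u=g+f*u,\qquad f:=-g'/2,\qquad \E|\eta_t-\pi_t|^2=d\,(u*g)(t).
\end{equation}
These identities are due to Sau \cite[Sections 4.1 and 5]{Sau24}. We solve them by treating the eigenvalue $\lambda$ separately.

Let $U,\widetilde G,\widetilde F$ be $u,g,f$ multiplied by $\ee^{2\lambda t}$, and let $a:=2\lambda/N^d$. By \eqref{eq:torus-heat}, $\widetilde G=G_0+a\asymp\ell_t^{-d-2}$ and $\widetilde F=F_0+\lambda a$, where
\[
G_0(t):=\frac1{dN^d}\sum_{\lambda_j>\lambda}\lambda_j\,\ee^{-2(\lambda_j-\lambda)t},\qquad F_0(t):=\frac1{dN^d}\sum_{\lambda_j>\lambda}\lambda_j^2\,\ee^{-2(\lambda_j-\lambda)t}.
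\]
In these sums, $2(\lambda_j-\lambda)\ge\lambda_j$. Therefore
\begin{equation}\label{eq:G0}
G_0(t)\le C(1+t)^{-d/2-1},\qquad |G_0'(t)|\le2F_0(t)\le C(1+t)^{-d/2-2}.
\end{equation}
Since $N^{-d}\sum_j\lambda_j=d$ and $N^{-d}\sum_{j\ne0}\lambda/\lambda_j=O(1/N)$, we also have
\[
m:=\int_0^\infty F_0=\frac12+O(N^{-2}),\qquad \int_0^\infty G_0=\frac1{2d}+O(N^{-1}).
\]

Consider the measure $R:=\sum_{n\ge0}F_0^{*n}$, and let $\hat R(z):=\int\ee^{-zs}R(\dd s)$. Its mass is $\hat R(0)=(1-m)^{-1}=2+O(N^{-2})$. As $F_0$ is decreasing, $F_0^{*n}(t)\le nm^{n-1}F_0(t/n)$. So $R$ is the Dirac mass at $0$ plus a density bounded by $C(1+t)^{-d/2-2}$. In particular, $R$ has a bounded first moment.

Define $\kappa$ as the unique positive solution of
\[
\kappa=\lambda a\,\hat R(\kappa).
\]
Then $\hat R(\kappa)=\hat R(0)+O(\kappa)$, and $\kappa=2\lambda a\,(1+O(N^{-2}))=4\lambda^2N^{-d}(1+O(N^{-2}))$.

Set $Q:=R*G_0$ and $W:=1+\lambda\,(1*U)$. The renewal equation reads $U=G_0+aW+F_0*U$, that is,
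\begin{equation}\label{eq:U}
U=Q+a\,R*W .
\end{equation}

\begin{lemma}\label{lem:W}
Uniformly in $t\ge0$, we have $W(t)=(1+O(N^{-2}))\,\ee^{\kappa t}$.
\end{lemma}
\begin{proof}
Let $\bar R(s):=R([0,s])$. By \eqref{eq:U},
\[
W=(1+\lambda\,1*Q)+\lambda a\,\bar R*W,
\]
and the source term $1+\lambda\,1*Q$ is $1+O(N^{-2})$. By the definition of $\kappa$, the function $w(t):=\ee^{\kappa t}$ solves $w=h+\lambda a\,\bar R*w$, with
\[
h(t):=\lambda a\int_0^\infty\bar R(t+s)\,\ee^{-\kappa s}\,\dd s\in\big[1,\ \hat R(0)/\hat R(\kappa)\big].
\]
The two Volterra equations have the same non-negative kernel, and the ratio of their source terms is $1+O(N^{-2})$. Hence so is the ratio of their solutions.
\end{proof}

\subsection{Conclusion of the proofs}
\begin{proof}[Proof of Theorem \ref{th:exact}]
By \eqref{eq:G0}, $|G_0(t-s)-G_0(t)|\le Cs(1+t)^{-d/2-2}$ for $s\le t/2$. Splitting $R*G_0$ at $t/2$ and using the bound on the density of $R$, we get
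\begin{equation}\label{eq:Q}
Q(t)=\hat R(0)\,G_0(t)+O\big((1+t)^{-d/2-2}\big)=2G_0(t)+O\big(\widetilde G(t)\,\ell_t^{-2}\big).
\end{equation}
By Lemma \ref{lem:W},
\begin{equation}\label{eq:RW}
(R*W)(t)=\ee^{\kappa t}\big(2+O(N^{-2})+O((1+t)^{-3/2})\big).
\end{equation}
Finally,
\begin{equation}\label{eq:cross}
G_0(t)\,(\ee^{\kappa t}-1)\le\kappa t\,\ee^{\kappa t}G_0(t)\le C\lambda a\,\ee^{\kappa t}(1+t)^{-1/2}.
\end{equation}
Inserting these three estimates into \eqref{eq:U} gives $U(t)=(2+O(\ell_t^{-2}))\,\ee^{\kappa t}\widetilde G(t)$, which is \eqref{eq:exact1}.

For \eqref{eq:exact2}, we expand
\[
U*\widetilde G=Q*G_0+a\,(1*Q)+a\,(Q*W)+a^2\,(1*R*W),
\]
and we set $Z:=(\ee^{\kappa t}-1)/\lambda$. Note that $\int_0^\infty Q=1/d+O(1/N)$ and $Q(s)\le C(1+s)^{-3/2}$. Split the first convolution at $t/2$. For $s\le t/2$, by \eqref{eq:Q}, replacing $Q(t-s)$ by $\hat R(0)G_0(t)$, or $G_0(t-s)$ by $G_0(t)$, costs $O((1+s)(1+t)^{-d/2-2})$. Therefore
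\[
(Q*G_0)(t)=2G_0(t)\int_0^\infty Q+O\big((1+t)^{-(d+3)/2}\big)=\frac2d\,G_0(t)+O\big(\widetilde G(t)/\ell_t\big).
\]
By Lemma \ref{lem:W}, and since $\int_0^\infty(1-\ee^{-\kappa s})Q(s)\,\dd s\le C\sqrt\kappa$,
\[
(1*Q)(t)=\frac1d+O(1/\ell_t),\qquad (Q*W)(t)=\ee^{\kappa t}\Big(\frac1d+O(1/\ell_t)\Big).
\]
Integrating \eqref{eq:RW} gives
\[
a^2\,(1*R*W)(t)=(1+O(N^{-2}))\,aZ+O(a^2\ee^{\kappa t}).
\]
Add the four terms and use $\ee^{\kappa t}=1+\lambda Z$:
\[
(U*\widetilde G)(t)=\frac2d\,\widetilde G(t)+aZ+O\big(\widetilde G(t)(1+Z)/\ell_t\big).
\]
By \eqref{eq:cross}, replacing $aZ$ by $\widetilde G(t)Z$ does not change the order of the error. Thus
\[
(u*g)(t)=\big(1+O(1/\ell_t)\big)\Big(\frac2d+Z\Big)g(t),
\]
and \eqref{eq:exact2} follows from \eqref{eq:renewal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Lp}]
The upper bounds follow by summing the $p$-th power of \eqref{eq:point} over $x$, and by Jensen's inequality for $|\nabla\pi_t|_p$.

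For $p=2$, the lower bounds on the first two quantities come from \eqref{eq:torus-heat} and Jensen's inequality. For the third, use \eqref{eq:conc} if $t\le N^{d+2}$. For larger $t$, use \eqref{eq:exact2} and $(\ee^{\kappa t}-1)/\lambda\ge ct/N^{d+2}$.

By H\"older's inequality, the logarithm of each of the three quantities is convex in $1/p$, while $\log\Xi_p(t)$ is affine in $1/p$. Hence the lower bound at exponent $2$ and the upper bounds at exponents $1$ and $4$ give the lower bound at every $p$.
\end{proof}

\section{An application to the binomial splitting process}\label{sec:bin}

In the binomial splitting process with $k$ particles on $\T^d_N$, a ring of an edge sends each particle on that edge to one of its two endpoints, independently and uniformly. The equilibrium is the multinomial law with $k$ trials and uniform weights. If all particles start at the origin then, given the clocks, the configuration at time $t$ is multinomial with weights $\eta_t$; see \cite[Proposition 3.1]{QS23}.

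Let $\mathrm d_k(t)$ be the worst-case total variation distance to equilibrium, and let $t_*:=(\log k)/(2\lambda)$. Cutoff at time $t_*$, as $k=k_N\to\infty$, was proved in \cite{QS23} for $k=O(N^{2d})$ and in \cite{Sau24} for $\log k=o(N^d\log N)$. The linear dependence on $p$ in \eqref{eq:universal} allows doubly exponentially many particles.

\begin{proposition}[Cutoff]\label{pr:cutoff}
Assume that $k=k_N\to\infty$ and $\log\log k=o(N)$. Then, for every $\eps\in(0,1)$, as $N\to\infty$,
\[
\mathrm d_k((1-\eps)t_*)\to1,\qquad \mathrm d_k((1+\eps)t_*)\to0 .
\]
\end{proposition}
\begin{proof}
By \cite[Proposition 7.1(b)]{Sau24}, for every sequence $k\to\infty$, the distance at time $t_*+\frac b{2\lambda}(1\vee N^{-d}\log k)$ tends to zero as $N\to\infty$ and then $b\to\infty$. This gives the second limit.

For the first, write $t:=(1-\eps)t_*=n\tau$, with $n$ an integer and $\lambda\tau\in[1,2]$. Then $n\le\lambda t\le\log k$. Set $\omega:=\ee^{-\lambda\tau}$ and $u_i:=\eta_{i\tau}-N^{-d}$. Let $\Pi$ be the orthogonal projection onto the eigenspace of $\lambda$, so that $|\Pi\one_x|^2=2d/N^d$ for all $x$. By \eqref{eq:conc} and \eqref{eq:torus-heat}, $\|\eta_\tau-\pi_\tau\|_2=o(N^{-d/2})$ and $|\pi_\tau|\le CN^{-d/2}$. Hence there is $K=K(d)\ge1$ such that, with probability tending to one,
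\begin{equation}\label{eq:cone}
|\Pi u_1|\ge K^{-1}N^{-d/2},\qquad |u_1-\Pi u_1|\le K|\Pi u_1| .
\end{equation}
Fix $\beta>0$ so small that $1-2K\beta\ge\max\{\ee^{-1}+2\beta,\ \ee^{-\eps}\}$. By \eqref{eq:universal} with $p=c\beta N$ and Markov's inequality,
\[
\P\big(|u_i-P_\tau u_{i-1}|>\beta\omega|u_{i-1}|\big)\le\ee^{-c\beta N}.
\]
Since $n=\ee^{o(N)}$, with probability tending to one none of these events occurs for $i\le n$. In that case, the inequality $|u_{i-1}-\Pi u_{i-1}|\le K|\Pi u_{i-1}|$ implies
\[
|\Pi u_i|\ge\omega(1-2K\beta)\,|\Pi u_{i-1}|,\qquad |u_i-\Pi u_i|\le\omega K(\ee^{-1}+2\beta)\,|\Pi u_{i-1}|,
\]
because the remaining non-zero eigenvalues are at least $2\lambda$. So the second inequality in \eqref{eq:cone} passes from $u_{i-1}$ to $u_i$. By induction, with probability tending to one,
\[
|\Pi\eta_t|\ge K^{-1}N^{-d/2}\,\ee^{-(1+\eps)\lambda t}=K^{-1}N^{-d/2}\,k^{-(1-\eps^2)/2}.
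\]

If $\zeta$ is multinomial with $k$ trials and any weights $\xi$, then $\E|\Pi(\zeta/k-\xi)|^2\le2d/(kN^d)$. By Chebyshev's inequality, the event
\[
\big\{\,|\Pi\zeta|/k\ge N^{-d/2}\,k^{-1/2+\eps^2/4}\,\big\}
\]
has probability tending to one at time $t$, and tending to zero at equilibrium.
\end{proof}

We do not know whether the restriction $\log\log k=o(N)$ can be removed.

\end{document}
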